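# A short proof of the Feldman–Knörrer–Trubowitz Fermi liquid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved, in ten papers, that the renormalized zero-temperature perturbation series converges for two-dimensional fermions with an asymmetric Fermi curve, and that the momentum distribution jumps at that curve. We give a short proof of both statements, under weaker assumptions on the interaction. No ladder diagrams are resummed.

## 1. The theorem

We write $(\omega,k)$ for frequency and momentum and $(t,x)$ for time and position, both in $\mathbb R\times\mathbb R^2$. The setting is that of [1, §I].

- The dispersion relation $e$ is $C^{r+6}$ with $r\ge6$. The Fermi curve $F=\{e=0\}$ is closed and strictly convex with nonvanishing curvature, and $\nabla e\ne0$ on $F$.
- Near $k\in F$, write $F$ as the graph of a function $h_k$ over the oriented tangent, along the inward normal. Let $a(k)$ be the other point with parallel tangent. There is $n_0\le r$ such that, for every $k$, the functions $h_k$ and $h_{a(k)}$ differ at $0$ in some derivative of order at most $n_0$. Necessarily $n_0\ge2$.
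- The ultraviolet cutoff $U\in C_c^\infty(\mathbb R^2;[0,1])$ equals $1$ near $F$.
- The infrared cutoff is $\nu=\nu_0((\omega^2+e^2)/\Lambda^2)$ for $0<\Lambda\le\Lambda_0$. Here $\nu_0\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$, and $\operatorname{supp}\nu$ is understood to be compact. The real scale $j$ of [1] corresponds to $\Lambda=M^{1/2-j}$.

The interaction is $\mathcal V=\int V\,\bar\psi\psi\bar\psi\psi$, with $V$ translation invariant and spin independent. Let $d$ denote the largest time difference among the arguments of a kernel. Let $\|V\|$ be the mass of $(1+d)^2|V|$ modulo translations. Up to a constant, this is dominated by the norm in [1].

The connected Green's functions $G_{2n,\Lambda}$ are generated by

$$\mathcal G_\Lambda(\eta)=\log\int \exp\Big(\mathcal V+\int(\bar\eta\psi+\bar\psi\eta)\Big)d\mu_C,\qquad C=\frac{U-\nu}{i\omega-e+(1-\nu)\delta e},$$

normalized by $\mathcal G_\Lambda(0)=0$. Covariances at $t=0$ are defined by the limit $t\uparrow0$. Call $V$ *real* if it is invariant under complex conjugation combined with $x\mapsto-x$. This is [1, (I.1)].

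**Theorem.** There are a ball around $V=0$ and an analytic map $V\mapsto\delta e(V)$ on it, with $\delta e(0)=0$, such that the following holds. The function $\delta e(k)$ is supported in $\{U=1\}$, has integrable Fourier transform, and is real if $V$ is real.

**(A)** For every $\Lambda$, the formal Taylor series of $\mathcal G_\Lambda$ in $V$ converges on the ball to an analytic function. The kernel $G_{2n,\Lambda}$ is bounded by $(Cn)^{2n}$ in supremum norm and by $(n!)^2C_\Lambda^n$ in $L^1$ modulo translations. As $\Lambda\to0$, it converges uniformly in its arguments and in $V$. The limit $G_{2n}$ is analytic in $V$, translation invariant, spin independent and particle number conserving.

**(B)** The Fourier transform $\hat G_2$ is a function, continuous outside $\{0\}\times F$. The momentum distribution

$$n(k)=\lim_{t\downarrow0}\int\frac{d\omega}{2\pi}\,\mathrm e^{i\omega t}\hat G_2(\omega,k)$$

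is continuous off $F$. At each $k\in F$ its limits from $e<0$ and from $e>0$ exist. Their difference $Z(k)$ satisfies $|Z(k)-1|<\frac12$. If $V$ is real, so is $Z(k)$, and hence $Z(k)>\frac12$.

Parts (A) and (B) contain the convergence theorem I.4 and the Fermi liquid theorem I.5 of [1]. The separate regularity statement for the amputated four-point function, Theorem I.7 of [1], is neither used nor reproved here.

### Previous work and what is new

The only earlier proof I know is [1–4]. For symmetric Fermi curves, [6, 7] prove convergence at temperatures above an exponentially small threshold.

I use several known ideas:

- Sectors come from [5], and Lemma 1 is a variant of the sector counting in [3, 5, 7].
- Norms with several fixed sectors, and the gains from overlapping loops and from asymmetry, come from [1–4, 8].
- The Wick-ordered flow equation is due to Wieczerkowski and Salmhofer [9].
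- Pedra and Salmhofer [11] showed that multiscale bounds need no frequency cutoff.

No result of [1–4] is used. The new simplifications are these.

1. **No ladders.** We let the four-point kernel grow like $(\text{angle})^{-1/4}$, which is harmless in sector sums. With cutoffs independent of $\omega$, causality suppresses the forward particle–hole bubble at all but $O(1+|\log \text{angle}|)$ scales. Section 7 thus replaces the ladder analysis of [2].
2. **Only two-vertex graphs need improved bounds.** The tree formula supplies crude bounds, which we insert in the exact flow equation. Lemma 6 then replaces the overlapping loop expansion of [4].
3. **One fixed point.** The counterterm is found by one application of Cauchy's estimate. No spatial moment of an effective vertex or counterterm is ever estimated.

## 2. Algebra and standard tools

Put $\mathrm e^{\Delta_C}A(\psi)=\int A(\psi+\psi')\,d\mu_C(\psi')$. Let $\mathcal R_C(A)=\log \mathrm e^{\Delta_C}\mathrm e^A$ be the sum of connected graphs, omitting terms independent of both fields and sources. We identify a quadratic term $\int\bar\psi Q\psi$ with its symbol $Q(\omega,k)$. As formal series,

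$$\mathcal R_{C+D}=\mathcal R_D\circ\mathcal R_C,\qquad \mathcal R_D(A+Q)(0)=\mathcal R_{D/(1-QD)}(A)(0).\tag{1}$$

Let $\Delta_C^{aa'}$ insert one line $C$ between the factors $a$ and $a'$ of a product. For $0\le\tau\le1$ set

$$D(\tau)=D-\tau C,\qquad W(\tau)=\mathcal T_\tau(W)=\mathrm e^{\Delta_{D(\tau)}}\mathcal R_{\tau C}(\mathrm e^{-\Delta_D}W).$$

The linear part of $\mathcal T_\tau$ is the identity, and

$$\dot W=\tfrac12\,\mathrm e^{\Delta^{12}_{D(\tau)}}\Delta_C^{12}\,W(\tau)W(\tau).\tag{2}$$

Indeed, $A=\mathcal R_{\tau C}(\cdot)$ solves $\dot A=\Delta_CA+\frac12\Delta_C^{12}AA$, and differentiating $\mathrm e^{\Delta_{D(\tau)}}$ cancels the first term. Every line in (2) joins the two vertices.

We quote three general facts.

**Tree formula** [10, Theorem 3]. We have $\mathcal R_C(A)=\sum_m\langle A;\dots;A\rangle/m!$, where

$$\langle A_1;\dots;A_m\rangle=\sum_{\text{trees }T}\int dP_T(\Gamma)\,\exp\Big(\sum_a\Delta^a_C+\sum_{a<a'}\Gamma_{aa'}\Delta_C^{aa'}\Big)\prod_{aa'\in T}\Delta_C^{aa'}\,A_1\cdots A_m .$$

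Here $\Delta_C^a$ acts within factor $a$, and $P_T$ is a probability measure on positive semidefinite matrices with unit diagonal.

**Determinant bound** [11, Theorem 1.3]. Say that $C$ has *determinant constant* $\gamma$ if $|\det(\langle v_a,v'_{a'}\rangle C(y_a,y'_{a'}))|\le\gamma^{2m}$ for all such $m\times m$ matrices with unit vectors $v_a,v'_{a'}$. Suppose $C$ is a finite sum of Gram matrices, each multiplied by $1$, $1_{t>t'}$ or $1_{t\le t'}$. Then the sum of their Gram constants is a determinant constant for $C$.

**Sublevel bound** [12]. If $|g^{(m)}|\ge1$ on an interval, then $\{|g|\le y\}$ has measure $O_m(y^{1/m})$ there.

## 3. Sectors and norms

We choose a large integer $R$, and then a small $\rho>0$. Constants implied by $\lesssim$ may depend on $R$, but not on $\rho$, $\Lambda$ or the scale. The constants $C_0$, $c_0$, and those in $O(\cdot)$ in this section, do not depend on $R$ either. Put

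$$\ell_j=R^{-j},\qquad \varepsilon_j=\ell_j^2,\qquad b_j=\ell_j^{3/2},\qquad\kappa_j=\ell_j^{3/4}.$$

We omit $j$ when it is fixed.

Let $\theta(k)$ be the direction of $\nabla e(k)$. Then $(e,\theta)$ are coordinates near $F$. Let $f(\theta)$ be the point of $F$ with angle $\theta$. For $j\ge1$ define

$$\chi_j=\nu_0(e/\varepsilon_j),\qquad P_j=\nu_0(e/2\varepsilon_j),\qquad \zeta_s=P_j\,\zeta\Big(\frac{\theta-\theta_s}{2\pi\ell_j}\Big).$$

Here the *sector* $s$ runs over $\Sigma_j=\mathbb Z/R^j\mathbb Z$, and $\theta_s=2\pi\ell_js$. The function $\zeta\in C_c^\infty(-1,1)$ is nonnegative and its integer translates sum to $1$. For $j=0$ take $\chi_0=U$ and a single sector with $\zeta_s=P_0=1$. For large $R$ we have $P_j=1$ on $\operatorname{supp}\chi_j$ and $\chi_j=1$ on $\operatorname{supp}P_{j+1}$.

A *bump* is a function $\beta_0(e/\varepsilon,(\theta-\theta_s)/\ell)$ with $\beta_0$ in a bounded subset of $C_c^\infty$. Rescale the tangent direction at $f(\theta_s)$ by $\ell$ and the normal by $\varepsilon$. Since $\varepsilon=\ell^2$, a bump then has bounded support and bounded $C^2$ norm. So its original support has area $O(b^2)$, and its Fourier transform has $L^1$ norm $O(1)$.

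### Counting

Put $\varphi(s,s')=\ell+|\sin(\theta_s-\theta_{s'})|$. For $\mathbf s\in\Sigma_j^n$, let $\varphi(\mathbf s)$ be the maximum over pairs. Fix $n$ signs, half of them positive. Call $\mathbf s$ *admissible* if $\sum\pm k_a=0$ for some $k_a\in\operatorname{supp}\zeta_{s_a}$.

**Lemma 1.** Let $n\in\{4,6\}$ and $j\ge1$, and let $\mathbf s$ be admissible with $\Phi\le\varphi(\mathbf s)<2\Phi$. After relabelling legs $2,\dots,n$, we have $\varphi(s_2,s_3)\ge c_0\Phi$. Given $\Phi$ and the other $n-2$ sectors, there are $O(1)$ such pairs $(s_2,s_3)$.

*Proof.* Let $\varphi'$ be the maximum over pairs not involving leg 1, and let $y=f(\theta_{s_2})$. Each of $k_2,\dots,k_n$ is within $O(\varphi')$ of $y$ or $a(y)$. Hence $k_1$ is within $O(\varphi')$ of $my+(1-m)a(y)$ for a bounded integer $m$. By strict convexity and compactness, this point stays away from $F$ unless $m\in\{0,1\}$. Thus $\varphi(\mathbf s)=O(\varphi')$, which is the first claim.

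The second claim is clear if $\Phi=O(\ell)$. Otherwise, cut the angles within $O(\Phi)$ of $\theta_{s_1}$ modulo $\pi$ into $O(1)$ arcs of length $c_0\Phi/10$. Take two solutions whose second sectors lie in the same arc, and likewise their third sectors. Move every momentum to $F$, at a cost $O(\ell^2)$, and subtract the two conservation laws:

$$\pm v_2\pm v_3=\sum_{a\ne2,3}\pm v_a+O(\ell^2).$$

Each $v_a$ is a chord, so it is parallel to a tangent at an intermediate angle. The chords on the right have length $O(\ell)$ and make angles $O(\Phi)$ with the direction of $v_3$. The chord $v_2$ makes an angle at least $c_0\Phi/2$ with it. Taking normal components gives $|v_2|=O(\ell)$. The same argument applies to $v_3$. ∎

**Lemma 2.** For bounded $q\in\mathbb R^2$:

- the fraction of sectors with $e(q-f(\theta_s))=O(\ell)$ is $O(\ell^{1/n_0})$;
- the fraction with $e(f(\theta_s)+q)=O(\ell)$ is $O\big((\ell/(\ell+|q|))^{1/2}\big)$.

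*Proof.* The function $\theta\mapsto e(q-f(\theta))$ has no zero of order greater than $n_0$. Indeed, at a multiple zero $k=f(\theta)$, the point $q-k$ is $k$ or $a(k)$. In the first case $F$ and $q-F$ bend in opposite directions. In the second, their graphs are $h_{a(k)}$ and $h_k$.

The function $e(f(\theta)+q)/|q|$ extends to $|q|=0$ in polar coordinates, continuously in $C^2$. There it equals $\nabla e(f(\theta))\cdot q/|q|$, which has simple zeros. For $q\ne0$, a multiple zero has $k+q=a(k)$. The curves $F+q$ and $F$ then bend in opposite directions, so the order is two.

Compactness and the sublevel bound give both claims. ∎

### Norms

Kernels are complex measures, with spin and $\psi/\bar\psi$ indices. We use three kinds:

- *invariant* kernels are translation invariant, with equally many $\psi$ and $\bar\psi$ legs;
- *twisted* kernels are translation invariant up to a fixed plane wave;
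- *pinned* kernels are finite measures.

The *mass* of a kernel is its total variation, taken modulo translations in the first two cases.

For a kernel $w$ with $n$ legs, let $w_{\mathbf s}$ be obtained by multiplying its Fourier transform by $\prod\zeta_{s_a}(k_a)$. Write $|w_{\mathbf s}|_0$ for its mass and $|w_{\mathbf s}|$ for its mass with weight $(1+\varepsilon d)^2$. Define

$$\|w\|=\frac{b^{n-2}}{\varepsilon}\max_{|I|\text{ odd}}\kappa^{-(|I|-1)/2}\max_{(s_a)_{a\in I}}\sum_{(s_a)_{a\notin I}}|w_{\mathbf s}|,\qquad N(w)=b^n\sum_{\mathbf s}|w_{\mathbf s}|_0 .$$

We call the legs in $I\subset\{1,\dots,n\}$ *marked*. The first norm is not used for pinned kernels. For a Grassmann function $A$ with antisymmetric kernels $A_n$, put

$$\|A\|_h=\sum_{n\ge1}h^n\|A_n\|,\qquad N_h(A)=\sum_{n\ge0}h^nN(A_n).$$

From scale $j$ on, only the localized kernels $w_{\mathbf s}$ are needed, and convergence refers to them.

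**Lemma 3 (change of scale).** Let primes denote norms at scale $j+1$.

(a) If $w$ is not pinned and $n\ge2$, then $\|w\|'\le C_0^nR^{3-n/2}\|w\|$.

(b) If $w$ is invariant and $n\ge6$, then $\|w\|'\le C_0^nR^{-n/8}\|w\|$.

(c) For $n\ge1$, $N'(w)\le C_0^nR^{-n/2}N(w)$. There is an extra factor $R^{-1}$ if $w$ is not pinned.

*Proof.* Localizing $w_{\mathbf s}$ to finer sectors costs $C_0^n$. Each fine sector meets $O(1)$ coarse ones, and each coarse sector meets $O(R)$ fine ones. So it suffices to count fine tuples within one coarse tuple. Unless $w$ is pinned, momentum conservation determines the last sector up to $O(n)$ choices. This gives (c).

With $p$ marked legs, the count is at most $C_0^nR^{\max(n-p-1,0)}$, and the power of $\kappa$ contributes $R^{3(p-1)/8}$. The product is at most $C_0^nR^{n-2}$. It is at most $C_0^nR^{n-3}$ if $3\le p<n$. The prefactor $b^{n-2}/\varepsilon$ contributes $R^{5-3n/2}$. This proves (a), and also (b) except when $n=6$ and $p=1$.

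In that case the coarse tuple determines $\varphi$ of the fine tuple up to $O(\ell_j)$. This leaves $O(\log R)$ dyadic values of $\Phi$. Lemma 1 gives $O(R^3)$ tuples for each. The total factor is $O(R^{-1}\log R)=O(R^{-6/8})$. ∎

## 4. Propagators

For a symbol $Q$, let $[Q]_j$ be the maximum over $s\in\Sigma_j$ of the mass of $(1+\varepsilon_j|t|)^2(\zeta_sQ)^\vee$. For a two-leg kernel,

$$[\chi_{j+1}Q]_j+[P_{j+1}Q]_j\lesssim\varepsilon\|Q\|\lesssim[Q]_j .$$

Suppose we are given symbols $S_i$, for $i<j$, supported in $\mathbb R\times\operatorname{supp}\chi_{i+1}$, with

$$[S_i]_i\le\rho\kappa_i\varepsilon_i=\rho\varepsilon_i^{11/8}.\tag{3}$$

Define

$$u_j=\sum_{i<j}\big(S_i(\omega,k)-S_i(0,k)\big),\qquad D_j=\frac{\chi_j}{i\omega-e-u_j},\qquad C_j=\frac{\chi_j-\chi_{j+1}}{i\omega-e-u_j}.$$

Let $J$ be the largest $j\ge1$ with $2\Lambda\le\varepsilon_j$, or $J=0$ if there is none. For $j\le J$ put

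$$D_j^\Lambda=\frac{\chi_j-\nu}{i\omega-e-(1-\nu)u_j}.$$

By (3), the $i$th term of $u_j$ is $\lesssim\rho\kappa_i\min(|\omega|,\varepsilon_i)$. It differs from its linearization in $\omega$ by $\lesssim\rho\kappa_i\min(\omega^2/\varepsilon_i,|\omega|)$. Summing over $i$ gives

$$|u_j|\lesssim\rho\min(|\omega|,1),\qquad |u_j-i\omega(1-Z^{-1})|\lesssim\rho|\omega|^{11/8},$$

where $Z=Z_j(k)$ is continuous and $|Z-1|\lesssim\rho$. Hence, for bounded $k$ and also for $j=\infty$,

$$\frac1{i\omega-e-u_j}=\frac Z{i\omega-Ze}+\frac{1-Z}{i\omega-1}+\mathcal E,\qquad|\mathcal E|\lesssim\rho\min(|\omega|^{-5/8},\omega^{-2}).\tag{4}$$

A line between legs in sectors $s,s'$ may be multiplied by the indicator of $\operatorname{supp}\zeta_s\cap\operatorname{supp}\zeta_{s'}$. Determinant constants always refer to this sectorized covariance. We also use the weight

$$\langle t\rangle=\frac{1+|t|}{1+\varepsilon|t|}.$$

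It is submultiplicative, lies in $[1,\ell^{-2}]$, and is at least $\ell^{-1}$ when $|t|\ge\ell^{-1}$.

**Lemma 4.** There is $\gamma\ge2$, independent of $R$, such that the following holds for small $\rho$.

(a) If $|\beta(k)|\le1$ and $\operatorname{supp}\beta\subset\operatorname{supp}\chi_j$, then $\beta/(i\omega-e-u_j)$ has determinant constant $\gamma b$. So does $D_J^\Lambda$ at scale $J$. If (3) also holds for $i=j$, then $D_{j+1}-(D_j-C_j)$ has determinant constant $\lesssim(\rho\kappa)^{1/2}b$ at scale $j+1$.

(b) Let $j\ge1$ and $G=\beta/(i\omega-e-u_j)$, where $\beta$ is a bump supported in $\{\pm e\ge\varepsilon_{j+1}/4\}$. In position space, $|G|\lesssim b^2$ and

$$\int(1+\varepsilon|t|)^2|G|\lesssim\varepsilon^{-1},\qquad\int_{\pm t\le1/\ell}(1+\varepsilon|t|)^2|G|\lesssim\varepsilon^{-1}\ell^{1/4}.\tag{5}$$

(c) $[C_j]_j\lesssim\varepsilon_j^{-1}$ and $[D_J^\Lambda]_J\lesssim\varepsilon_J^{-1}$.

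*Proof.* (a) A symbol with $L^1$ norm at most $y^2$ over each sector gives a Gram matrix with constant $y$. The time kernel of $1/(i\omega-e)$ is

$$\big(1_{t\le0}1_{e<0}-1_{t>0}1_{e>0}\big)\exp(-|et|),$$

and $\exp(-|et|)$ is the Fourier transform of a probability density. In (4), replacing $Z/(i\omega-Ze)$ by $Z/(i\omega-e)$ produces an error $\lesssim\rho|e|/(\omega^2+e^2)$. This error and $\mathcal E$ have $\omega$-integrals $\lesssim\rho$. Sectors have area $O(b^2)$, so the determinant bound gives the first claim.

Next, $|D_J-D_J^\Lambda|\le C_0 1_{\operatorname{supp}\nu}/|i\omega-e|$, whose integral over a sector is at most $C_0b^2$. The last difference is $\lesssim\rho\kappa\min(|\omega|,\varepsilon)/(\omega^2+e^2)$, whose integral over a sector is $\lesssim\rho\kappa b^2$.

(b) The supremum bound follows as in (a). Take the upper sign. Measures with the weight $w(t)=(1+\varepsilon|t|)^2\langle\min(t,0)\rangle^{1/4}$ form a Banach algebra under convolution.

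Let $\tilde\beta$ be a bump supported in $\{e\ge\varepsilon_{j+1}/8\}$ and equal to $1$ on $\operatorname{supp}\beta$. Put $g=\tilde\beta/(i\omega-e)$. By the formula above, $g$ vanishes for $t<0$, and

$$\|g(t,\cdot)\|_{L^1}+\varepsilon^{-1}\|\partial_tg(t,\cdot)\|_{L^1}\lesssim(1+\varepsilon|t|)^{-4}\qquad(t\ne0).\tag{6}$$

Thus $\|g\|_w\lesssim\varepsilon^{-1}$. Treating $|t'|\le1/\varepsilon$ and $|t'|>1/\varepsilon$ separately, we get for $i\le j$

$$\|g(\cdot-t')-g\|_w\lesssim\langle t'\rangle^{5/4}(1+\varepsilon|t'|)^2\le\varepsilon_i^{-5/4}(1+\varepsilon_i|t'|)^2 .$$

Only $O(1)$ sectors of scale $i$ meet $\operatorname{supp}\tilde\beta$. Integrate the last bound against the corresponding pieces of $S_i$. By (3),

$$\|u_jg\|_w\lesssim\rho\sum_i\varepsilon_i^{1/8}\lesssim\rho .$$

Therefore $G=\beta g\sum_m(u_jg)^m$ satisfies $\|G\|_w\lesssim\varepsilon^{-1}$ and $\sup_t\|G(t,\cdot)\|_{L^1}\lesssim1$. The first bound gives the first half of (5), and the second half on $t<-1/\ell$. The second bound handles $|t|\le1/\ell$.

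(c) For $C_j$ with $j\ge1$, use (b). For $D_J^\Lambda$, repeat the Neumann series with $g=\tilde\beta(1-\nu)/(i\omega-e)$ and $w=(1+\varepsilon|t|)^2$.

To check (6) for this $g$, rescale $\varepsilon$ to $1$, so that $\Lambda\asymp1$. Subtract $\tilde\beta\,[(i\omega-1)^{-1}+(e-1)(i\omega-1)^{-2}]$, which satisfies (6) explicitly. The remainder is smooth and decays like $|\omega|^{-3}$ together with its derivatives. At scale $0$ we have $u_0=0$, and the same argument gives (6) directly. ∎

## 5. Bounds for one step

Let $C$ be $\tau C_j$, or $D_J^\Lambda$ at scale $J$.

**Lemma 5.** If $D$ has determinant constant $yb$, then $\|\mathrm e^{\pm\Delta_D}A\|_h\le\|A\|_{h+y}$. If $y\le1$, then also $\|(\mathrm e^{\Delta_D}-1)A\|_h\le y^2\|A\|_{h+1}$. Both bounds hold for $N$ too. For $m\ge2$,

$$\|\langle A_1;\dots;A_m\rangle\|_h\le(m-2)!\,\alpha^{m-1}\prod_a\|A_a\|_{h+2\gamma},\qquad\alpha\lesssim1 .$$

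This also holds with $N$ on the left and on one factor. If some factors are pinned, it holds with $N$ on the left and on exactly those factors.

*Proof.* In $\mathrm e^{\Delta_D}$ one chooses the contracted legs and bounds their determinant by $yb$ per leg. This gives the first statements.

Let $w\bullet w'$ denote two kernels joined by one line $C$. The sectors at its ends must be equal or adjacent. The localized line has weighted $L^1$ norm $\lesssim\varepsilon^{-1}$ and supremum $\lesssim b^2$. Hence

$$\|w\bullet w'\|\lesssim\|w\|\|w'\|,\qquad N(w\bullet w')\lesssim N(w)\|w'\|,$$

and $N(w\bullet w')\lesssim N(w)N(w')$ if both are pinned. For the first inequality, one of the two kernels carries an odd number of marked legs. On the other kernel, mark the joining leg as well. The powers of $\kappa$ then match.

Apply these inequalities along each tree. The remaining lines form a determinant. There are $(m-2)!/\prod(d_a-1)!$ trees with degrees $d_a$. A vertex with $n$ legs therefore contributes at most

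$$\sum_{d\ge1}\frac{n!\,(h+\gamma)^{n-d}}{(n-d)!\,(d-1)!}=n(h+\gamma+1)^{n-1}\le(h+2\gamma)^n.\qquad∎$$

From now on $\mathcal T_\tau$ is formed with $D=D_j$ and $C=C_j$. By Lemma 5, its part of order $m$ has $\|\cdot\|_{2\gamma}$ norm at most $\alpha^{m-1}\|W\|_{6\gamma}^m$.

**Lemma 6 (two vertices).** Let $X$ be the part of $\mathrm e^{\Delta^{12}_{D(\tau)}}\Delta^{12}_{C_j}\,A_nB_{n'}$ with $E\le4$ external legs, of which $E_A$ lie on $A_n$. Let $p\le E_A$ and $p'\le\min(n',5)$ be odd, and put $L=(nn')^{10}\gamma^{n+n'}$. Then

$$\max_{\mathbf s}|X_{\mathbf s}|\lesssim L\,\varepsilon b^{2-E}\kappa^{(p+p')/2-1}\|A_n\|\|B_{n'}\| .$$

If $E=0$, then $|X|\lesssim L\,\kappa^{(p'-1)/2}N(A_n)\|B_{n'}\|$.

*Proof.* Choose the external legs and the ends of the line $C_j$, in at most $(nn')^5$ ways. Bound that line in $L^1$ and the other lines by their determinant. Sum over the sectors of $A_n$, with $p$ external legs marked.

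Every leg of $B_{n'}$ is external or contracted with $A_n$. In a nonzero term its sector therefore has at most $3n$ possible values. So we may mark any $p'$ legs of $B_{n'}$, at a cost $(3n)^5$. Inserting the definitions of the norms gives both bounds. ∎

Norms with $h=2\gamma$ absorb the factor $L$ when we sum over $n$ and $n'$.

## 6. The flow and the counterterm

Order the legs of a four-leg kernel as $\bar\psi\psi\bar\psi\psi$. Put $c=1/(16n_0)$ and

$$\Omega_j=(1+\varepsilon_jd)^2\langle t_1-t_2\rangle^c\langle t_3-t_4\rangle^c,\qquad |w|_*=\max_{\mathbf s}\,\varphi(s_1,s_4)^{1/4}\,|\Omega_jw_{\mathbf s}|_0 .$$

The weight $\Omega_j$ decreases with $j$, because $(1+\varepsilon d)/(1+\varepsilon|t|)$ increases with $\varepsilon$ when $|t|\le d$.

Antisymmetry and the triangle inequality for $\varphi$ give $|w_{\mathbf s}|\lesssim\varphi(\mathbf s)^{-1/4}|w|_*$. By Lemma 1, for fixed $s_1$ there are $O(\Phi/\ell)$ admissible quadruples with $\varphi(\mathbf s)\asymp\Phi$. Also $b^2/\varepsilon=\ell$. So one marked leg gives the factor $\sum_{\Phi\text{ dyadic}}\Phi^{3/4}\lesssim1$, and three marked legs give $\ell\kappa^{-1}\ell^{-1/4}=1$. Thus

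$$\|w\|\lesssim|w|_* .\tag{7}$$

A *trial counterterm* is a sequence $K=(K_j(k))_{j\ge0}$ with $\operatorname{supp}K_j\subset\operatorname{supp}P_{j+1}$ and

$$\|K\|:=\sup_j\frac{[K_j]_j}{\kappa_j\varepsilon_j}<\rho .$$

Its tails $K_{\ge j}=\sum_{i\ge j}K_i$ satisfy

$$[K_{\ge j}]_j\lesssim\sum_{i\ge j}(\ell_j/\ell_i)\,\rho\kappa_i\varepsilon_i\lesssim\rho\kappa_j\varepsilon_j.\tag{8}$$

Let $\|V\|<\rho^2$ and $W_0=\mathrm e^{\Delta_{D_0}}\mathcal V+K_{\ge0}$. Step $j$ consists of three operations.

1. Put $W_j(\tau)=\mathcal T_\tau(W_j)$.
2. Write the quadratic part of $W_j(1)$ as $K_{\ge j}+\sigma_j$. Put $S_j=\chi_{j+1}\sigma_j$ and $K_j'=-P_{j+1}\sigma_j(0,\cdot)$.
3. Replace that quadratic part by $K_{\ge j+1}$ and call the result $\tilde W$. Then *reorder*: put $W_{j+1}=\mathcal O_j\tilde W$, where $\mathcal O_j=\exp\Delta_{D_{j+1}-(D_j-C_j)}$.

These operations preserve translation invariance, spin independence and particle number. In particular, quadratic parts are scalar symbols.

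**Proposition 7.** Let $H=12\gamma$. At every scale $j$,

$$\|W_{j,2}-K_{\ge j}\|\le\rho^{3/2}\kappa,\qquad |W_{j,4}|_*\le\rho,\qquad\|W_{j,\ge6}\|_H\le\rho,\tag{9}$$

$$[S_j]_j+[K_j']_j\lesssim\rho^{3/2}\kappa\varepsilon.\tag{10}$$

*Proof.* The bounds (9) hold at $j=0$. Assume them up to scale $j$, and assume (10) below scale $j$. Then (3) holds for $i<j$. By (7), (8) and Lemma 5,

$$\|W_j\|_H\lesssim\rho,\qquad\|W_j(\tau)-W_j\|_{2\gamma}\lesssim\rho^2.\tag{11}$$

Apply Lemma 6 to the quadratic part of (2), choosing $A$ to carry an external leg. Take $p'=3$ unless $B$ is quadratic. This gives

$$\|\dot W_2\|\lesssim\rho\|W_j(\tau)_2\|+\rho^2\kappa .$$

By Gronwall's inequality,

$$\|W_j(\tau)_2\|\lesssim\rho\kappa,\qquad\|\sigma_j\|\lesssim\rho^{3/2}\kappa.\tag{12}$$

This proves (10), and so (3) for $i=j$.

For large $R$, Lemma 3 gives at scale $j+1$

$$\|\tilde W_{\ge6}\|_{H+1}\le\tfrac12\|W_j(1)_{\ge6}\|_{2\gamma}\le\rho,\qquad\|\tilde W\|_{H+1}\lesssim\rho .$$

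Lemmas 4(a) and 5 now give the third bound in (9) at scale $j+1$, together with

$$\|W_{j+1}-\tilde W\|_H\lesssim\rho^2\kappa.\tag{13}$$

This implies the first bound in (9). The middle bound follows from the next lemma and continuity in $\tau$. ∎

## 7. The four-point kernel

**Lemma 8.** Suppose that (11)–(13) and $|W_i(\tau')_4|_*\le\rho$ hold along the flow before the point $(j,\tau)$. Then $|W_j(\tau)_4|_*\lesssim\rho^2$.

*Proof.* Fix $\mathbf s\in\Sigma_j^4$ and put $\varphi=\varphi(s_1,s_4)$. The kernel is the sum of $V$, the reordering increments (13), and the integrals of (2) at scales $i\le j$. We must bound their total $\Omega_j$-weighted mass by a constant times $\rho^2\varphi^{-1/4}$.

For a term of scale $i$ we may use the larger weight $\Omega_i$. Each $s_a$ meets $O(1)$ sectors of scale $i$, and localizing from these to $s_a$ costs $O(1)$, uniformly in $j-i$. In particular $V$ contributes $\lesssim\rho^2$. Note also that

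$$\Omega_i\le\ell_i^{-4c}(1+\varepsilon_id)^2.\tag{14}$$

**Terms other than bubbles.** A *bubble* is a term of (2) made of two four-leg kernels, each with two external legs. For any other four-leg term, choose $A$ with $E_A\ge2$ and apply Lemma 6.

- If $E_A=2$, then $n=n'\ge6$. Take $(p,p')=(1,5)$.
- If $E_A\ge3$ and $n'\ge4$, take $(p,p')=(3,3)$.
- If $E_A\ge3$ and $n'=2$, take $(p,p')=(3,1)$ and use (12).

In each case $|X_{\mathbf s}|\lesssim\rho^2\kappa_i^2/\ell_i=\rho^2\ell_i^{1/2}$. The increments (13) obey the same bound, by marking three legs. After (14), these contributions sum over $i$ to $\lesssim\rho^2$.

**A bound for every bubble.** Scale $0$ contributes $\lesssim\rho^2$, so let $i\ge1$. Let $\mu/\ell_i$ be the number of choices of the four internal sectors allowed by momentum conservation. Any one of these sectors determines the others up to $O(1)$ choices, so $\mu\lesssim1$.

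Bound the line $C_i$ in $L^1$ and the other line in supremum norm. This gives $b_i^2/\varepsilon_i=\ell_i$. Each vertex contributes $\lesssim\rho\,\varphi(s,s')^{-1/4}$, where $s$ is an external and $s'$ an internal sector of scale $i$. By Cauchy–Schwarz and rearrangement, the mass with weight $(1+\varepsilon_id)^2$ is

$$\lesssim\rho^2\ell_i\sum_{1\le m\le\mu/\ell_i}(m\ell_i)^{-1/2}\lesssim\rho^2\mu^{1/2}.\tag{15}$$

There are three ways to divide the external legs between the vertices.

**Channel $\{13|24\}$.** This is the particle–particle bubble. Lemma 2 gives $\mu\lesssim\ell_i^{1/n_0}$. By (14) and (15), the total is $\lesssim\rho^2\sum_i\ell_i^{1/(2n_0)-4c}\lesssim\rho^2$.

**Channel $\{14|32\}$.** Apply Lemma 2 with $q=f(\theta_{s_1})-f(\theta_{s_4})$. Since $\ell_i+|q|\gtrsim\varphi$, we get $\mu\lesssim(\ell_i/\varphi)^{1/2}$. The total is

$$\lesssim\rho^2\varphi^{-1/4}\sum_i\ell_i^{1/4-4c}\lesssim\rho^2\varphi^{-1/4}.$$

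**Channel $\{12|34\}$.** Fix a small constant $c_1$. If $\ell_j+|f(\theta_{s_1})-f(\theta_{s_2})|\ge c_1\varphi$, the preceding argument applies. Assume the opposite.

On the Fourier support, the transfer $q=k_1-k_2=k_4-k_3$ satisfies $|q|\lesssim c_1\varphi$. All four momenta have $|e|\le4\varepsilon_j$, so

$$|\nabla e(k_1)\cdot q|+|\nabla e(k_4)\cdot q|\lesssim\varepsilon_j+|q|^2 .$$

The sine of the angle between these gradients is at least $\varphi/2$. Hence $\varphi|q|\lesssim\varepsilon_j+|q|^2$, and for small $c_1$,

$$|q|\lesssim\varepsilon_j/\varphi.\tag{16}$$

Label the vertices $(1,2,5,6)$ and $(3,4,7,8)$. Their weights already contain $\langle t_1-t_2\rangle^c\langle t_3-t_4\rangle^c$. So (15) holds with the full weight $\Omega_i$, and the factor $\langle t_5-t_6\rangle^c\langle t_7-t_8\rangle^c$ is still unused.

Let $C_1$ be large. The number of scales $i\le j$ with $\varepsilon_{i+1}<C_1\varepsilon_j/\varphi$ is $\lesssim1+|\log\varphi|\lesssim\varphi^{-1/4}$. Each contributes $\lesssim\rho^2$, which is acceptable.

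At every other scale, (16) shows that the values of $e$ on the two lines differ by at most $\varepsilon_{i+1}/2$. The line $C_i$ has $|e|\ge\varepsilon_{i+1}$. We may therefore insert smooth cutoffs and split the bubble into two terms. In each term, both lines are as in Lemma 4(b), with the *same* sign $\pm$.

The time arguments of the lines are $t_6-t_7$ and $t_8-t_5$. Their sum is $(t_6-t_5)+(t_8-t_7)$. There are two cases.

- One of $|t_5-t_6|$ and $|t_7-t_8|$ exceeds $1/\ell_i$. Then the unused weight gains $\ell_i^c$.
- Otherwise, one of the lines has time argument $t$ with $\pm t\le1/\ell_i$. Bound that line in $L^1$ and the other in supremum norm. By (5), this gains $\ell_i^{1/4}$.

These scales contribute $\lesssim\rho^2\sum_i\ell_i^c\lesssim\rho^2$. ∎

## 8. Proof of (A)

**The counterterm.** All series above converge uniformly, so $W_j$, $S_j$ and $K'$ are analytic in $(V,K)$. By (10), $\|K'\|\lesssim\rho^{3/2}$ on the ball $\|K\|<\rho$. By Cauchy's estimate, $K\mapsto K'$ is a contraction of $\{\|K\|\le\rho/2\}$. Its fixed point is analytic in $V$ and vanishes at $V=0$.

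Use this fixed point from now on, and put $\delta e=-K_{\ge0}$. It is supported in $\operatorname{supp}P_1\subset\{U=1\}$. Its Fourier transform is integrable by (8).

The construction commutes with conjugation combined with $x\mapsto-x$. On symbols this operation is $Q(\omega,k)\mapsto\overline{Q(-\omega,k)}$. So real $V$ gives real $K$ and real $Z$.

**The flow computes $\mathcal G_\Lambda$.** Let $Y_0$ be the source term. Define

$$Y_{j+1}+y_{j+1}=\mathcal O_j\big(\mathcal T_1(W_j+Y_j)-\mathcal T_1(W_j)\big),\tag{17}$$

where $y_{j+1}$ is the part independent of $\psi$. We claim that for $j\le J$, as formal series in $V$ and the sources,

$$\mathcal G_\Lambda=\sum_{1\le i\le j}y_i+\mathcal R_{D_j^\Lambda}\big(\mathrm e^{-\Delta_{D_j}}(W_j+Y_j)\big)(0).\tag{18}$$

For $j=0$ this follows from (1) and $U\delta e=\delta e$. For $j<J$ we have $\chi_{j+1}=1$ on $\operatorname{supp}\nu$, so

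$$D_j^\Lambda-C_j=\frac{\chi_{j+1}(1-\nu)}{i\omega-e-(1-\nu)u_j}.$$

Integrate out $C_j$ using (1). The resulting interaction is $\mathrm e^{-\Delta_{D_{j+1}}}(W_{j+1}+Y_{j+1})+y_{j+1}+Q$, where $Q=\sigma_j+K_j$. At the fixed point, $\chi_{j+1}Q=u_{j+1}-u_j$. Absorbing $Q$ by (1) turns the covariance into $D_{j+1}^\Lambda$. This proves (18).

**Convergence.** Fix $2n$ field arguments $\xi_a$, including their spin and $\psi/\bar\psi$ indices. Take

$$Y_0=z\sum_a\eta_a\psi(\xi_a),\qquad z=\frac{\rho}{2nH},$$

with Grassmann generators $\eta_a$. All source kernels are pinned. Let $N$ include the sum over monomials in the $\eta_a$, so that $N_H(Y_0)=\rho$.

By Lemma 5, the bracket in (17) has $N_{2\gamma}\le2N_H(Y_j)$. Lemma 3(c), with $R$ large, then gives inductively

$$N_H(Y_j)\le2^{-j}\rho,\qquad|y_j|\lesssim2^{-j}\rho .$$

At $j=J$, the last term of (18) is $\lesssim2^{-J}\rho$ by Lemma 5.

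The coefficient of $\eta_1\cdots\eta_{2n}$ in (18) is $\pm z^{2n}G_{2n,\Lambda}$. So the formal series of $G_{2n,\Lambda}$ is the Taylor series of an analytic function on $\|V\|<\rho^2$, bounded by $(Cn)^{2n}$. The $y_i$ do not depend on $\Lambda$. Hence $G_{2n,\Lambda}$ converges at rate $2^{-J}$, uniformly in the $\xi_a$ and in $V$. Analyticity and the symmetries pass to the limit.

For the $L^1$ bound, keep $\eta$ as a field and multiply the source term by $z$. Take masses modulo translations, including the $\eta$ legs. Joining two source kernels now uses the $L^1$ norm of a line, which costs an extra factor $(\varepsilon b^2)^{-1}$. With $z$ a small multiple of $\rho\varepsilon_Jb_J^2$, the same argument works up to scale $J$. It gives the bound $(n!)^2C_\Lambda^n$. ∎

## 9. Proof of (B)

Fix $(\omega,k)$ with $e(k)\ne0$. Choose $j\ge1$ with $\varepsilon_{j+1}\le|e(k)|<\varepsilon_j$, or $j=0$ if $|e(k)|\ge\varepsilon_1$.

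First let $J\ge j$. The covariances $C_i$ with $i<j$ vanish near $k$. So a source with momenta near $k$ passes through the first $j$ steps unchanged. By (18),

$$\hat G_{2,\Lambda}=D_j^\Lambda+(D_j^\Lambda)^2\,T_\Lambda,\tag{19}$$

where $T_\Lambda$ is the quadratic part of $\mathcal R_{D_j^\Lambda}(\mathrm e^{-\Delta_{D_j}}W_j)$.

**Claim.** We have $|T_\Lambda|\lesssim\rho\varepsilon_j$. As $\Lambda\to0$, the function $T_\Lambda$ converges, uniformly for fixed $j$, to a limit $T$ with $|T|\lesssim\rho\kappa_j\varepsilon_j$.

*Proof.* Shift $\psi$ and $\bar\psi$ by plane waves of momentum $(\omega,k)$, with Grassmann amplitudes $\eta$ and $\bar\eta$. Apart from the field-independent term given by $W_{j,2}(\omega,k)$, this adds to $W_j$ a term

$$\eta Y^++\bar\eta Y^-+\bar\eta\eta Y^0 .$$

Here $Y^\pm$ are twisted and odd, and $Y^0$ is invariant. Run (17) from scale $j$ with this source. As in (18), $T_\Lambda$ is the sum of $W_{j,2}(\omega,k)$, the $y_i$ per unit volume for $j<i\le J$, and a final term.

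Use norms with $h=6\gamma$. From (11), (12) and the definitions, at scale $j$,

$$N(Y^\pm)\lesssim\rho\varepsilon_jb_j,\qquad\|Y^\pm\|\lesssim\rho/b_j,\qquad N(Y^0)\lesssim\rho\varepsilon_j .$$

Also $|W_{j,2}(\omega,k)|\lesssim\rho\kappa_j\varepsilon_j$, and the one-leg kernels satisfy

$$\|Y_1^\pm\|\lesssim\rho\kappa_j/b_j.\tag{20}$$

The first two steps change the three norms by bounded factors. They also preserve (20), up to a constant. Indeed, apply Lemma 6 with $E=1$. Either $n'\ge3$, or one of the vertices is a quadratic part of $W$. Both cases gain a factor $\kappa$, and so does reordering.

From scale $j+2$ on, the one-leg kernels vanish, because $k\notin\operatorname{supp}P_{j+2}$. By Lemmas 3 and 5, each further step gives

$$N'(Y^\pm)\le C_0R^{-5/2}N(Y^\pm),\qquad\|Y^\pm\|'\le C_0R^{3/2}\|Y^\pm\|,$$

$$N'(Y^0)\le C_0R^{-2}N(Y^0)+C\,N(Y^+)\|Y^-\|,$$

where primes denote the quantities after the step and $C\lesssim1$. For large $R$ it follows that, at scale $i$,

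$$N(Y^0)+N(Y^+)\|Y^-\|\lesssim2^{j-i}\rho\varepsilon_j .$$

The final term is therefore $\lesssim2^{j-J}\rho\varepsilon_j$.

To bound $y_{i+1}$, use (2) and Lemma 6 with $E=0$, taking $(A,B)=(Y^0,W)$ or $(Y^+,Y^-)$. The vertex $B$ always gains $\kappa_i$: from $p'=3$ if it has at least three legs, and from (12) or (20) otherwise. Reordering gains $\kappa_i$ too. So $|y_{i+1}|\lesssim2^{j-i}\rho\kappa_i\varepsilon_j$, and the claim follows. ∎

If $J<j$, use (19) at scale $J$ instead. Then $|T_\Lambda|\lesssim\rho\varepsilon_J$ by Lemma 5, and $|D_J^\Lambda|\lesssim\varepsilon_J^{-1}$. In all cases, therefore,

$$|\hat G_{2,\Lambda}|\lesssim|i\omega-e|^{-1},$$

with support in a fixed compact set of $k$. By dominated convergence and (A), the distribution $\hat G_2$ is the function $D_j+D_j^2T$.

Each $\hat G_{2,\Lambda}$ is continuous, by the $L^1$ bound in (A). The convergence is locally uniform on $\{e\ne0\}$, so $\hat G_2$ is continuous there. It differs from $U/(i\omega-e)$ by $O((1+\omega^2)^{-1})$, locally uniformly in $k\notin F$. Hence $n(k)$ is continuous off $F$.

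Near $F$ we have $|u_\infty-u_j|\lesssim\rho\kappa_j\varepsilon_j$, so

$$\Big|\hat G_2-\frac1{i\omega-e-u_\infty}\Big|\lesssim\frac{\rho\,|e|^{11/8}}{\omega^2+e^2}.$$

Thus $\hat G_2$ extends continuously to the points with $k\in F$ and $\omega\ne0$. Now integrate (4), with $j=\infty$, by residues:

$$n(k)=Z(k)\,1_{e(k)<0}+\int\frac{d\omega}{2\pi}\,\mathcal E(\omega,k)+O(|e(k)|^{3/8}).$$

The integral is continuous across $F$ by dominated convergence. So both one-sided limits exist, and they differ by $Z(k)$, where $|Z(k)-1|\lesssim\rho$. ∎
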